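\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.54cm]{geometry}
\usepackage[algoruled,vlined,linesnumbered]{algorithm2e}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\alg}{\mathcal{A}}
\SetKwFunction{Main}{Main}
\SetKwFunction{Attach}{Attach}
\SetKwFunction{Merge}{Merge}
\SetKwFunction{Confirm}{Confirm}
\SetKwFunction{Enumerate}{Enumerate}
\SetKwProg{myproc}{Procedure}{}{}

\title{Quadratic delay enumeration of the models of Horn formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

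\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that lists all models of a Horn formula on $n$ variables with delay $\Oh(n^2)$, regardless of the number and length of its clauses. For a formula of size~$L$, it uses $\Oh(L)$ preprocessing time and $\Oh(nL)$ space. The classical algorithms, going back to Ganter and to Dechter and Itai, have delay $\Oh(nL)$, and $L$ need not be polynomial in $n$. Our result shows that Horn formulas admit strong polynomial delay. Up to duality, they were the last of the four tractable classes of Boolean constraints for which this was open.

The main ingredient is a local test that recognizes a new model by comparing it with smaller ones, so that the formula does not have to be read again. The same test yields the $k$ models of least weight in time $\Oh(L+kn^2)$, and the lattice of all $N$ closed sets of an implicational base in time $\Oh(L+Nn^2)$.
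\end{abstract}

\section{Introduction}

\subsection{Enumeration with strong polynomial delay}

An \emph{enumeration algorithm} visits every solution of a given instance exactly once. It may begin with a \emph{preprocessing} phase. Its \emph{delay} is the longest time that it subsequently needs to reach the next solution, or to stop if none is left. The usual standard of efficiency is a delay polynomial in the size of the input.

This standard is weak when the input is much larger than a single solution. A formula may have a huge number of clauses, while each of its models consists of just $n$ bits. Following Capelli and Strozecki~\cite{CS21}, we say that an algorithm has \emph{strong polynomial delay} if, after preprocessing polynomial in the input size, its delay is polynomial in the size of one solution. As they point out, few such algorithms are known. They obtained them for monotone DNF formulas and for DNF formulas with short terms.

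For conjunctions of Boolean constraints, Creignou and H\'ebrard~\cite{CH97} proved that, unless $\mathrm{P}=\mathrm{NP}$, polynomial delay is possible in exactly four cases: systems of affine equations, 2-CNF formulas, Horn formulas, and dual Horn formulas. The first two even admit delay $\Oh(n)$ after polynomial preprocessing. For affine systems, one computes a basis of the solution space and runs through a Gray code. For 2-CNF formulas, this is a result of Feder~\cite{Feder94}. The other two cases are equivalent by negating all variables. To our knowledge, no bound polynomial in $n$ alone was known for them, even for the average time per model.

\subsection{Enumeration algorithms for Horn formulas}

Let $V$ be a set of $n\geq 1$ variables. We identify an assignment with the set of its true variables. A \emph{Horn clause} has the form $A\to b$, with a \emph{premise} $A\subseteq V$ and a \emph{head} $b\in V\cup\{\bot\}$. A set $X\subseteq V$ satisfies it if $A\not\subseteq X$ or $b\in X$. A \emph{Horn formula} $\Sigma$ is a set of Horn clauses, and its \emph{models} are the sets satisfying all of them. Its \emph{size} is
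\[
L=n+\sum_{(A\to b)\in\Sigma}(|A|+1).
\]
The formula is \emph{definite} if no head equals $\bot$. In this case, every $S\subseteq V$ lies in a unique smallest model, its \emph{closure} $\cl(S)$, which can be computed in time $\Oh(L)$~\cite{BB79,DG84}. Definite Horn formulas are also known as implicational bases, systems of functional dependencies, and directed hypergraphs. Their models include the subalgebras of an algebra, the flats of a matroid, and the convex sets of a graph. We refer to Wild's survey~\cite{Wild17} for these connections.

Ganter's NextClosure algorithm~\cite{Ganter84} from 1984 passes from one model to the next with at most~$n$ closure computations, which gives delay $\Oh(nL)$. The same bound is obtained by backtracking with a satisfiability test at each node, as in the work of Dechter and Itai~\cite{DI92} and of Creignou and H\'ebrard~\cite{CH97}. Wild~\cite{Wild12} generates the models in a compressed form, in time $\Oh(m^2n^2)$ per model for a formula with $m$ clauses. Lawler's method~\cite{Lawler72} lists the models by increasing weight, again with up to~$n$ closure computations each; see also Creignou, Olive and Schmidt~\cite{COS11}. Allamigeon~\cite{Allamigeon14} finds the terminal strongly connected components of a directed hypergraph in time $\Oh(L\,\alpha(n))$, where $\alpha$ is the inverse Ackermann function. Applied to each model in turn, his algorithm finds the minimal models above it and saves almost a factor of $n$. All these bounds charge at least one pass over the formula to each model. The formula may have size $\Theta(n^{r+1})$ if its premises have a fixed size $r$, and it may have exponential size in general.

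Much better bounds are known for special formulas. The ideals of a poset are the models of a definite Horn formula whose premises have size one, and Brenner and Fink~\cite{BF26} recently listed them with constant delay. In the other direction, several natural subfamilies of the models cannot be listed in output-polynomial time unless $\mathrm{P}=\mathrm{NP}$. Among them are the maximal models~\cite{KSS00} and the meet-irreducible ones~\cite{Babin26}.

\subsection{Our results}

We remove the size of the formula from the delay. All our algorithms are deterministic. They run on a random access machine whose words can address the memory in use, space is counted in words, and each model is output as a vector of $n$ bits.

\subsubsection{Quadratic delay in polynomial space}

Our main result is the following.

\begin{theorem}\label{thm:main}
The models of a Horn formula of size $L$ on $n$ variables can be enumerated with preprocessing time $\Oh(L)$, worst-case delay $\Oh(n^2)$, and space $\Oh(nL)$.
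\end{theorem}

Since $L\geq n$, this delay is never worse than the classical bound $\Oh(nL)$. It follows that every Boolean constraint language either admits delay $\Oh(n^2)$ or, unless $\mathrm{P}=\mathrm{NP}$, no polynomial delay at all (Corollary~\ref{cor:dichotomy}). We do not know whether the delay in Theorem~\ref{thm:main} can be lowered to $\Oh(n)$, the time needed to write down a model.

\subsubsection{Enumeration by weight}

Theorem~\ref{thm:main} is derived from an algorithm that keeps all visited models in memory. This algorithm can also respect a weight function $w\colon V\to\mathbb{R}_{\geq0}$. We write $w(X)=\sum_{v\in X}w(v)$ and assume that weights can be added and compared in constant time.

\begin{theorem}\label{thm:ranked}
The models of a Horn formula of size $L$ on $n$ variables can be enumerated in order of non-decreasing weight so that, for every $k\geq0$, the algorithm has executed $\Oh(L+kn^2)$ instructions as long as it has visited at most $k$ models.
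\end{theorem}

In particular, the $k$ lightest models are found in time $\Oh(L+kn^2)$. The weighted order can also be produced with worst-case delay $\Oh(n^2)$, using space that grows with the output (Corollary~\ref{cor:weights}).

\paragraph{Avoiding closure computations}
Suppose that we know some models and want to compute $\cl(X\cup\{v\})$ for a known model $X$. Adding two variables to a model gives the same closure in either order. Hence whatever we have learned about adding $u$ and then $v$ also applies to adding $v$ and then~$u$. There are fewer than $n^2$ such identities per model, and we call them \emph{squares}. We show that they suffice to carry the effect of a clause to all models, provided that the clause is checked in one place, namely at the closure of its premise. The reason is that any ordering of a set can be transformed, by adjacent transpositions, into one that begins with the premise.

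In algebraic terms, a definite Horn formula is a presentation of a semilattice (see~\cite{Wild17}), and we build its Cayley graph in the manner of the Todd--Coxeter procedure~\cite{TC36,CMST22}. In general, that procedure may create many states that later turn out to coincide. Our task is to avoid this. We create a state only when it is certified to be a new model all of whose submodels are known. We find such a model by contracting cycles of implications between the missing edges of the Cayley graph. Contraction is a standard tool for strongly connected components~\cite{Gabow00}, and Allamigeon~\cite{Allamigeon14} applies it to the variables of a Horn formula. Here one contraction process is shared by all known models.

\paragraph{Bounding the space}
We stop this algorithm after about $L/n$ models and divide the remaining assignments into at most $n$ subproblems. The models just visited pay for reading the formula once more in each subproblem. The analysis uses coins that are earned by visits and passed along the recursion tree, as in the Pyramid method of Brenner and Fink~\cite{BF26}, although our coins move from parents to children. A buffer, following Uno~\cite{Uno03}, then evens out the delay.

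\medskip
In Section~\ref{sec:amortized}, we develop the local test and prove Theorem~\ref{thm:ranked}. In Section~\ref{sec:space}, we prove Theorem~\ref{thm:main}. Section~\ref{sec:applications} contains applications.

\section{Quadratic amortized time enumeration of Horn models}\label{sec:amortized}

\subsection{Preliminaries}

Until the last proof of this section, $\Sigma$ is a definite Horn formula. We write $X+v$ for $X\cup\{v\}$. We use without comment that $\cl$ is monotone and that $\cl(\cl(S)\cup T)=\cl(S\cup T)$.

Let $\F$ be a non-empty family of models, called the \emph{known} models. We assume that $\F$ is \emph{downward-closed}, that is, every model contained in a known model is known. In particular, $\cl(\emptyset)$ is known. A \emph{pair} is a tuple $(X,v)$ with $X\in\F$ and $v\in V\setminus X$. Its \emph{value} is $\cl(X+v)$. The pair is \emph{open} if its value is not known.

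A \emph{word} is a sequence $a_1\cdots a_r$ of distinct variables, and its closure is the closure of its set of letters. Suppose that this closure is not known, and let $i$ be the least index for which $\cl(a_1\cdots a_i)$ is not known. Then
\[
\bigl(\cl(a_1\cdots a_{i-1}),\,a_i\bigr)
\]
is an open pair, which we call the \emph{exit} of the word. A word with known closure has no exit. As $\F$ is downward-closed, if a word has an exit, then all its extensions have the same exit. We fix an ordering of each premise and regard it as a word.

A \emph{square} is a triple $(X,u,v)$ such that $X\in\F$, the variables $u,v\in V\setminus X$ are distinct, and $\cl(X+u+v)$ is not known. Its \emph{exit} is the exit of any word that lists $X$, then $u$, and then $v$. Explicitly, it is
\[
e(X,u,v)=\begin{cases}(X,u)&\text{if $(X,u)$ is open,}\\ (\cl(X+u),v)&\text{otherwise.}\end{cases}
\]
Note that $(X,v,u)$ is a square as well.

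A \emph{group} is a non-empty set $K$ of open pairs that all have the same value, denoted by $\cl(K)$. The algorithm does not have access to this value. It works instead with the \emph{label}
\[
Z(K)=\bigcup_{(X,v)\in K}(X+v),
\]
which satisfies $\cl(Z(K))=\cl(K)$. Directly from the definitions,
\begin{equation}\label{eq:square}
e(X,u,v)\in K\quad\Longrightarrow\quad X+u\subseteq Z(K)\subseteq\cl(K)\subseteq\cl(X+u+v).
\end{equation}

\subsection{A local test for new models}

\begin{definition}[Saturated group]\label{def:saturated}
Let $K$ be a group.
\begin{enumerate}[(i)]
\item A square $(X,u,v)$ \emph{concerns} $K$ if $e(X,u,v)\in K$ and $v\in Z(K)$. It is then \emph{fulfilled} if also $e(X,v,u)\in K$.
\item A clause $A\to b$ \emph{concerns} $K$ if the word $A$ has an exit in $K$ and $A\subseteq Z(K)$. It is then \emph{fulfilled} if $b\in Z(K)$.
\end{enumerate}
The group $K$ is \emph{saturated} if all squares and clauses that concern it are fulfilled.
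\end{definition}

\begin{example}
Let $V=\{a,b,c\}$, let $\{a\}\to c$ be the only clause, and suppose that the known models are $\emptyset$, $\{b\}$, $\{c\}$ and $\{a,c\}$. The group consisting of the pair $(\{b\},a)$ has label $\{a,b\}$, which is not a model. The violated clause concerns no group, since the closure of its premise is known. However, the square $(\emptyset,b,a)$ concerns this group and is not fulfilled. Indeed, $e(\emptyset,a,b)=(\{a,c\},b)$, and this pair exhibits the missing variable $c$.
\end{example}

The next two lemmas show that a violated clause never goes unnoticed.

\begin{lemma}\label{lem:orderings}
If $K$ is saturated, then every ordering of $Z(K)$ has its exit in $K$.
\end{lemma}

\begin{proof}
Choose $(X,v)\in K$. An ordering of $Z(K)$ that starts with the elements of $X$, followed by~$v$, has exit $(X,v)$. It therefore suffices to show that the claim is preserved by transposing two adjacent letters.

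Let $p\,u\,v\,q$ be an ordering with exit in $K$, where $p,q$ are words and $u,v$ are now arbitrary letters. We compare it with $p\,v\,u\,q$, and we put $X=\cl(p)$. If $X$ is not known, then both words have the exit of $p$. If $\cl(X+u+v)$ is known, then both exits occur within $q$. They coincide, since corresponding prefixes that contain $u$ and $v$ have the same closure.

Now suppose that $X$ is known and $\cl(X+u+v)$ is not. If $u\in X$, then both exits equal $(X,v)$, and if $v\in X$, then both equal $(X,u)$. Otherwise, $(X,u,v)$ is a square, and the two exits are $e(X,u,v)$ and $e(X,v,u)$. This square concerns $K$, so it is fulfilled, and the second exit lies in $K$.
\end{proof}

\begin{lemma}\label{lem:saturated}
Let $K$ be saturated and let $Y=Z(K)$. Then the following hold.
\begin{enumerate}[(a)]
\item The set $Y$ is a model, and hence $Y=\cl(K)$.
\item Every model properly contained in $Y$ is known.
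\item Every open pair whose value is contained in $Y$ belongs to $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be a word with letters in $Y$. Extend it to an ordering of $Y$, which has an exit $(X,v)\in K$ by Lemma~\ref{lem:orderings}. If $\cl(S)$ is known, then this exit occurs after $S$, so $\cl(S)\subseteq X\subseteq Y$. Otherwise, it is also the exit of $S$. We have shown that
\begin{equation}\label{eq:dichotomy}
\text{either $\cl(S)$ is known and contained in $Y$, or $S$ has an exit in $K$.}
\end{equation}

For (a), let $A\to b$ be a clause with $A\subseteq Y$, and apply \eqref{eq:dichotomy} to $A$. In the first case, $b\in\cl(A)\subseteq Y$. In the second case, the clause concerns $K$, so it is fulfilled and again $b\in Y$.

For (b), let $M\subseteq Y$ be a model that is not known. By \eqref{eq:dichotomy}, an ordering of $M$ has its exit in $K$. Thus $Y=\cl(K)\subseteq M$.

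For (c), let $(X,v)$ be an open pair with $X+v\subseteq Y$. It is the exit of a word listing $X$ and then $v$, so it lies in $K$ by \eqref{eq:dichotomy}.
\end{proof}

\subsection{Quadratic amortized time algorithm}

The algorithm enlarges groups until one of them is saturated, and then adds its label to $\F$. The \emph{key} of a set $S$ is $(w(S),|S|)$. Keys are compared lexicographically, so a proper subset always has a smaller key.

\paragraph{Description of the algorithm}
Each group $K$ has a list called its \emph{agenda}, and a \emph{waiting list} $W(K,a)$ for each variable $a$. Each clause has a \emph{cursor} into its premise, which plays the role of a watched literal in a SAT solver~\cite{Chaff01}. We maintain four invariants.
\begin{enumerate}[label=(I\arabic*)]
\item\label{inv:table} The family $\F$ of visited models is downward-closed, and the open pairs are partitioned into groups. For each pair, a table stores its group if the pair is open, and its value otherwise.
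\item\label{inv:agenda} The agenda of $K$ consists of squares and clauses that concern $K$. It includes all those that concern $K$ and are not fulfilled.
\item\label{inv:waiting} The list $W(K,a)$ consists of the clauses whose premise has an exit in $K$ and has $a$ as its first letter outside $Z(K)$. Their cursors point to $a$.
\item\label{inv:forest} The groups form a rooted forest. A group $K$ with parent $K'$ has a \emph{tag} $v\in V$ such that $\cl(K)=\cl(Z(K')+v)$. In particular, $\cl(K')\subseteq\cl(K)$.
\end{enumerate}

To \emph{advance} a clause in a group $K$, we take it off its waiting list and move its cursor forward past all letters in $Z(K)$. If the cursor stops at a letter $a$, we put the clause into $W(K,a)$. If it reaches the end of the premise, we put the clause on the agenda of $K$. The following three operations change the groups.

\medskip
\emph{Initialization.} We compute and visit $Y=\cl(\emptyset)$, and set $\F=\{Y\}$. For each $v\notin Y$, we create a root $K_v=\{(Y,v)\}$ with empty lists. Each clause whose premise is not contained in $Y$ is advanced in $K_v$, where $v$ is the first letter of the premise outside $Y$.

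\medskip
\emph{Merging.} The operation \Merge{$K_1,K_2$} applies to two groups of equal value that are either both roots, or child and parent. It replaces them by $K=K_1\cup K_2$, which adopts their other children. In the second case, $K$ inherits the place and tag of the parent. We concatenate the agendas and the corresponding waiting lists. For each $v\in Z(K_2)\setminus Z(K_1)$ and each $(X,u)\in K_1$, we put $(X,u,v)$ on the agenda, and we do the same with $K_1$ and $K_2$ exchanged. Finally, we advance in $K$ all clauses in the lists $W(K,a)$ with $a\in Z(K)$.

\medskip
\emph{Confirming.} The operation \Confirm{$K$} applies to a root with an empty agenda. It visits $Y=Z(K)$, adds $Y$ to $\F$, and records $Y$ as the value of all pairs in $K$. For each $v\notin Y$, it creates a root $K_v=\{(Y,v)\}$ whose agenda consists of the triples $(X,u,v)$ with $(X,u)\in K$, and advances the clauses of $W(K,v)$ in $K_v$. It then deletes $K$, so that the children of $K$ become roots. Each former child is merged with the group containing $(Y,v)$, where $v$ is the tag of that child.

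\medskip
Algorithm~\ref{alg:basic} decides which operation to perform. Its procedure \Attach is called when we have found a variable that lies in the value of a root but not in its label.

\begin{algorithm}[ht]
\caption{Enumeration of the models of a definite Horn formula by weight.}\label{alg:basic}
\myproc{\Main{$\Sigma$, $w$}}{
  Perform the initialization\;
  \While{there is a group}{
    $K\gets$ a root whose label has the smallest key\;
    \uIf{the agenda of $K$ is empty}{\Confirm{$K$}\;}
    \uElseIf{the first item of the agenda is fulfilled}{Delete this item\;}
    \uElseIf{the first item is a clause $A\to b$}{\Attach{$K$, $b$}\;}
    \Else{
      Let $(X,u,v)$ be the first item\;
      $K'\gets$ the group of $e(X,v,u)$, and $R\gets$ the root of the tree containing $K'$\;
      \uIf{$R=K$}{\Merge{$K'$, parent of $K'$}\;}
      \uElseIf{$Z(R)=Z(K)$}{\Merge{$R$, $K$}\;}
      \Else{\Attach{$K$, $z$} for some $z\in Z(R)\setminus Z(K)$\;}
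    }
  }
}
\myproc{\Attach{root $K$, variable $z$}}{
  Choose any $(X,v)\in K$, and let $K'$ be the group of $e(X,z,v)$\;
  \eIf{$K'$ lies in the tree of $K$}{\Merge{$K'$, parent of $K'$}\;}{Make $K$ a child of $K'$, with tag $v$\;}
}
\end{algorithm}

\paragraph{Correctness}
We first check the three operations, and then the way in which they are used.

\begin{lemma}\label{lem:operations}
The initialization establishes \ref{inv:table}--\ref{inv:forest}. Merging and confirming preserve them whenever they apply.
\end{lemma}

\begin{proof}
After the initialization, every pair is open and no square concerns any group. A premise has exit $(Y,v)$ exactly if $v$ is its first letter outside $Y$. So all four invariants hold.

Consider a merge. Invariants \ref{inv:table} and \ref{inv:forest} are preserved because the two groups have the same value. Exits do not change, and fulfilled items stay fulfilled. Let $(X,u,v)$ be a square concerning $K$, say with its exit in $K_1$. If $v\in Z(K_1)$, then it already concerned $K_1$. Otherwise, its exit cannot be $(\cl(X+u),v)$, so it is $(X,u)$, and the square is put on the agenda. Conversely, all added triples are squares concerning $K$. A waiting clause has a new first letter outside the label, or none at all, exactly if the letter under its cursor has entered the label. These are the clauses that we advance. Hence \ref{inv:agenda} and \ref{inv:waiting} are preserved.

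Now consider the confirmation of $K$. By \ref{inv:agenda}, the group $K$ is saturated, so Lemma~\ref{lem:saturated} applies. By (a) and (b), the set $Y$ is a new model and $\F$ stays downward-closed. By (c), the open pairs outside $K$ stay open. The new pairs $(Y,v)$ are open, since no previously known model contains $Y$. This gives \ref{inv:table}. It also follows that, for any old group other than $K$, the words and squares with an exit in that group are the same as before. So it is enough to check \ref{inv:agenda} and \ref{inv:waiting} for the groups $K_v$.

A square of the form $(Y,v,x)$ does not concern $K_v$, since $x\notin Y+v$. Therefore the squares concerning $K_v$ are the triples $(X,u,v)$ for which $(X,u)$ is a pair of value $Y$. By (c), these are exactly the triples put on its agenda.

We claim that the clauses whose premise now has exit $(Y,v)$ are exactly those of $W(K,v)$. If a premise has this exit, then its prefix before $v$ has closure $Y$. So $v$ is its first letter outside $Y$, and its previous exit lay in $K$ by (c). Conversely, let a clause lie in $W(K,v)$, with previous exit $(X,a)\in K$. All letters up to and including $a$ lie in $Y$, so they precede $v$. The prefix before $v$ is contained in $Y$, and its closure contains $\cl(X+a)=Y$. Hence the new exit is $(Y,v)$. This proves the claim, and advancing these clauses establishes \ref{inv:agenda} and \ref{inv:waiting}.

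Finally, a child of $K$ with tag $v$ has value $\cl(Y+v)$ by \ref{inv:forest}. This value differs from $Y$ by (c), so $v\notin Y$. Thus each of the concluding merges joins two roots of equal value.
\end{proof}

\begin{lemma}\label{lem:correct}
Every step of Algorithm~\ref{alg:basic} is well defined and preserves \ref{inv:table}--\ref{inv:forest}. Each visited model has the smallest key among the models not visited before. If the algorithm stops, then it has visited every model.
\end{lemma}

\begin{proof}
We begin with an observation. Let $K$ be a root, and let $K'\neq K$ be a group in its tree with $\cl(K')\subseteq\cl(K)$. If $P$ is the parent of $K'$, then \ref{inv:forest} gives $\cl(K)\subseteq\cl(P)\subseteq\cl(K')$. All three values are therefore equal, and $K'$ may be merged with $P$.

Suppose that \Attach is called with $z\in\cl(K)\setminus Z(K)$. Then $z\notin X+v$ and $\cl(X+z+v)=\cl(K)$, so $(X,z,v)$ is a square. By \eqref{eq:square},
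\[
X+z\subseteq Z(K')\subseteq\cl(K')\subseteq\cl(K).
\]
In particular, $K'\neq K$. If $K'$ lies in the tree of $K$, then the observation justifies the merge. Otherwise, the new edge creates no cycle. Its tag satisfies \ref{inv:forest} because $X+v\subseteq Z(K')+v\subseteq\cl(K)$.

We turn to the main loop. For an unfulfilled clause $A\to b$ on the agenda, we have $A\subseteq Z(K)$, and so $b\in\cl(K)\setminus Z(K)$, as required. For an unfulfilled square $(X,u,v)$, we have $K'\neq K$ and $X+u+v\subseteq Z(K)$. Thus \ref{inv:forest} and \eqref{eq:square} give
\[
\cl(R)\subseteq\cl(K')\subseteq\cl(X+u+v)\subseteq\cl(K).
\]
If $R=K$, the observation applies. If $R\neq K$ and $Z(R)=Z(K)$, then the two roots have equal values. In the remaining case, $Z(R)$ is not a subset of $Z(K)$, since $Z(K)$ has the smallest key. So $z$ exists, and it lies in $\cl(K)\setminus Z(K)$. Together with Lemma~\ref{lem:operations}, this proves the first statement.

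The first visited model is contained in all others. At any later iteration, let $M$ be a model that is not known. An ordering of $M$ has an exit, whose value is contained in $M$. Hence there is a group, and the algorithm does not stop. Moreover, the root $R$ above the group of this exit satisfies $Z(R)\subseteq\cl(R)\subseteq M$. So the key of the selected label is at most the key of $M$.
\end{proof}

\paragraph{Implementation}
A group stores its pairs, its children and its agenda in doubly linked lists. Its label and its waiting lists are stored in arrays of length $n$. With the table from \ref{inv:table}, we can find the exit of a square and test whether an item is fulfilled in constant time. In a merge, we rewrite the table entries of the group with fewer pairs. The roots are kept in a binary heap, ordered by the keys of their labels.

To find roots, we use the dynamic trees of Sleator and Tarjan~\cite{ST83}. On a rooted forest with at most $s$ vertices, they support each of the following in amortized time $\Oh(\log s)$: creating a vertex, linking a root below a vertex of another tree, cutting an edge, and finding the root above a vertex. We take the pairs as vertices and represent each group by a connected subtree, whose top vertex we store. Making a root a child of another group takes one link, and so does merging two roots. Merging a child with its parent takes none. A confirmation takes one cut for each child.

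\paragraph{Complexity analysis}
We count all work from the start of the algorithm.

\begin{lemma}\label{lem:time}
As long as Algorithm~\ref{alg:basic} has visited at most $k$ models, it has executed $\Oh(L+kn^2)$ instructions.
\end{lemma}

\begin{proof}
The first model is visited after $\Oh(L)$ instructions, so let $k\geq1$. We may assume that $k\leq2^n$, so that $\log_2(kn)\leq2n$.

\emph{Clauses.} Cursors only move forward, and each advance moves a cursor by at least one letter. So all advances together take time $\Oh(L)$, and each clause is put on an agenda at most once.

\emph{Squares.} There are at most $kn^2$ triples $(X,u,v)$ with $X$ known. Each is put on an agenda at most twice: once when $v$ enters the label of the group of $(X,u)$, and once when that group is confirmed. An iteration that deletes an item takes constant time. So all insertions and deletions of agenda items take time $\Oh(L+kn^2)$.

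\emph{Groups.} At most $kn$ singleton groups are created, each in time $\Oh(n)$. Every merge and every confirmation removes a group, so there are at most $kn$ of these operations. Whenever an edge of the forest of groups disappears, its lower end is merged with another group, and different edges account for different merges. At most $kn$ edges are present at any time. Hence at most $2kn$ edges are ever created.

Every iteration that does not delete an item performs a merge, performs a confirmation, or creates an edge. So there are $\Oh(kn)$ such iterations, and $\Oh(kn)$ operations on the heap and the dynamic trees. The latter take time $\Oh(kn\log(2kn))=\Oh(kn^2)$ in total. Comparing or uniting two labels, computing a key, and concatenating the lists of two groups each take time $\Oh(n)$, which also sums to $\Oh(kn^2)$.

\emph{Table.} When a merge rewrites the entry of a pair, the size of its group at least doubles. So each of the at most $kn$ entries is written $\Oh(\log(2kn))=\Oh(n)$ times.
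\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ranked}]
For definite formulas, Lemma~\ref{lem:time} shows that Algorithm~\ref{alg:basic} stops, and the theorem follows from Lemmas~\ref{lem:correct} and~\ref{lem:time}. For a general Horn formula, we treat $\bot$ as an additional variable of weight zero and add the clauses $\{\bot\}\to v$ for all $v\in V$. The result is a definite formula of size $\Oh(L)$. Its models are those of $\Sigma$ together with $V+\bot$. The latter has the largest key and comes last, so we stop instead of visiting it.
\end{proof}

\section{Quadratic delay in polynomial space}\label{sec:space}

In this section, $\Sigma$ is an arbitrary Horn formula on the variables $x_1,\dots,x_n$. We use the algorithm of Theorem~\ref{thm:ranked}, with arbitrary weights, as a subroutine.

\subsection{Recursive structure}

Put $t=\lceil L/n\rceil$, so that $L\leq tn\leq2L$. A \emph{prefix} $p$ is an assignment to $x_1,\dots,x_j$, where $j=|p|$ may be zero. Let $\Sigma_p$ be obtained from $\Sigma$ by adding $\emptyset\to x_i$ for each variable that $p$ sets to true, and $\{x_i\}\to\bot$ for each variable that it sets to false. This is a Horn formula of size at most $3L$, and its models are the models of $\Sigma$ that extend $p$.

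A call of Algorithm~\ref{alg:space} receives a prefix $p$ and the set $S$ of those models of $\Sigma_p$ that have already been visited. It enlarges $S$ to $2t$ models. It then fixes the remaining variables by majority vote and makes a recursive call for each minority. The vote ensures that no call has to remember more than $t$ earlier models.

\begin{algorithm}[ht]
\caption{Enumeration of the models of a Horn formula in polynomial space.}\label{alg:space}
\myproc{\Enumerate{prefix $p$, set $S$ of models}}{
  \ForEach{model $M$ produced by the algorithm of Theorem~\ref{thm:ranked} on $\Sigma_p$}{
    \lIf{$M\notin S$}{visit $M$ and add it to $S$}
    \lIf{$|S|=2t$}{leave the loop}
  }
  Release the memory of the subroutine\;
  \lIf{$|S|<2t$}{\Return}
  \While{$|p|<n$}{
    $\beta\gets$ a value that $x_{|p|+1}$ takes in at least half of the models in $S$\;
    $S'\gets$ the models in $S$ in which $x_{|p|+1}$ takes the value $1-\beta$\;
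    \Enumerate{$p$ followed by $1-\beta$, $S'$}\;
    Append $\beta$ to $p$, and keep in $S$ only the models that extend $p$\;
  }
}
\myproc{\Main{$\Sigma$}}{\Enumerate{empty prefix, $\emptyset$}\;}
\end{algorithm}

Each call stores its own copy of $S$ in a binary trie, so that a membership test or an insertion takes time $\Oh(n)$. We call the first loop the \emph{search phase} and the second loop the \emph{splitting phase}.

\begin{lemma}\label{lem:recursion}
Algorithm~\ref{alg:space} visits every model exactly once and uses space $\Oh(nL)$. Every call starts with $|S|\leq t$, and at most $n+1$ calls are active at any time.
\end{lemma}

\begin{proof}
A minority among at most $2t$ models has at most $t$ members. Prefixes become strictly longer along the recursion. This proves the last sentence.

We show by induction on $n-|p|$ that, if $S$ is a set of at most $t$ models of $\Sigma_p$, then the call visits exactly the other models of $\Sigma_p$, each once. This is clear if the search phase ends with $|S|<2t$, since the subroutine has then produced all models. Otherwise, $S$ stays non-empty during the splitting phase, so the final prefix is a model in $S$. Every other assignment extending the original prefix extends the prefix of exactly one recursive call. That call receives precisely the members of $S$ that extend its prefix, and the induction hypothesis applies.

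Each active call stores at most $2t$ models, in space $\Oh(tn)=\Oh(L)$. Only one instance of the subroutine exists at a time. It produces at most $2t$ models, since they are distinct and all end up in~$S$. Its running time, and hence its space, is $\Oh(L+tn^2)=\Oh(nL)$.
\end{proof}

\subsection{Potential analysis}

From now on, a visit is a single instruction that hands over a copy of the model. The time for making this copy is counted among the preceding instructions.

\begin{definition}\label{def:potential}
Let $D$ be a positive integer. A \emph{$D$-potential} for an enumeration algorithm assigns an integer $\Phi\geq0$ to each moment of its execution, such that a visit increases $\Phi$ by at most $D-1$ and every other instruction decreases $\Phi$ by at least $1$.
\end{definition}

\begin{lemma}\label{lem:potential}
There is an absolute constant $c$ such that, for $D=5cn^2$, Algorithm~\ref{alg:space} has a $D$-potential that starts at $cL$ and never exceeds $3(n+1)tD$.
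\end{lemma}

\begin{proof}
By Theorem~\ref{thm:ranked}, we can choose an integer $c$ with the following two properties. First, as long as a call has finished processing only $k$ models from the subroutine and has not begun splitting, it has executed at most $c(L+kn^2)$ instructions. This includes building the trie, which takes time $\Oh(tn)=\Oh(L)$. Second, the splitting phase takes at most $ctn^2$ instructions outside the recursive calls.

Every call keeps an account of coins. A call that starts with the set $S$ receives a deposit of $c(L+|S|n^2)$ coins from its parent, and the first call is given its $cL$ coins at the outset. A call earns $D$ coins for each model that it visits and pays one coin for each instruction. Its remaining coins are discarded when it returns. Let $\Phi$ be the total number of coins held by the active calls. Then $\Phi$ changes as required by Definition~\ref{def:potential}, and we have to show that no account becomes negative.

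Each model processed in the search phase either belongs to the initial set $S$ or is visited. In the first case, its $cn^2$ coins are part of the deposit. In the second case, they are taken from its earnings, which leaves $4cn^2$ coins. A call that reaches the splitting phase has visited at least $t$ models, so it holds at least $4ctn^2$ coins. It has at most $n$ children, and their initial sets have total size at most $2t$. Its remaining expenses are therefore at most
\[
ctn^2+cnL+2ctn^2\leq4ctn^2,
\]
where we used $L\leq tn$.

Finally, a call receives at most $c(L+tn^2)+2tD\leq3tD$ coins in total. The upper bound on $\Phi$ follows from Lemma~\ref{lem:recursion}.
\end{proof}

\subsection{Worst-case delay}

We now pass the visited models through a queue. This technique is due to Uno~\cite{Uno03}, and a version for recursive algorithms is given by Brenner and Fink~\cite{BF26}. We prove a form in which the preprocessing time depends only on the initial potential, and the length of the queue only on the maximal potential.

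\begin{lemma}\label{lem:queue}
Let $\alg$ enumerate vectors of $n$ bits, and suppose that it has a $D$-potential with initial value $\Phi_0$. Given $D$ and $\Phi_0$, the same sequence can be enumerated with preprocessing time $\Oh(\Phi_0+1)$ and delay $\Oh(D+n)$. If we are also given an integer $B$ such that $\Phi\leq BD$ at all times, then the additional space is $\Oh((B+1)n)$.
\end{lemma}

\begin{proof}
We simulate $\alg$ and append the vectors that it visits to a queue, whose length we denote by $q$. To \emph{run $\alg$ for $s$ steps} means to continue the simulation until $s$ more instructions have been executed, or $\alg$ has stopped, or $q=B+1$. The last condition is omitted if no $B$ is given. In the preprocessing phase, we run $\alg$ for $\Phi_0+1$ steps. Then we repeatedly remove and output the first vector of the queue and run $\alg$ for $D$ steps. Once $\alg$ has stopped, we output the rest of the queue.

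The bounds follow if the queue is non-empty whenever a vector is due. Consider $\Psi=Dq-\Phi$. Initially $\Psi=-\Phi_0$. Each simulated instruction increases $\Psi$ by at least $1$, and each output decreases it by $D$. Moreover, $\Psi>0$ whenever $q=B+1$. By induction, each run ends with $\Psi>0$ unless $\alg$ has stopped. As $\Phi\geq0$, this implies $q\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Lemma~\ref{lem:queue} to Algorithm~\ref{alg:space}. By Lemma~\ref{lem:potential}, we may take $\Phi_0=cL$, $D=5cn^2$, and $B=3(n+1)t=\Oh(L)$. This gives preprocessing time $\Oh(L)$ and delay $\Oh(n^2)$. The queue needs space $\Oh(nL)$, and so does the simulated algorithm by Lemma~\ref{lem:recursion}.
\end{proof}

\begin{corollary}\label{cor:weights}
Let the variables of a Horn formula have non-negative weights. With preprocessing time $\Oh(L)$ and delay $\Oh(n^2)$, one can enumerate
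\begin{enumerate}[(a)]
\item all models in order of non-decreasing weight;
\item all models whose weight is at most a given bound, using space $\Oh(nL)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), suppose that the algorithm of Theorem~\ref{thm:ranked} has visited $k$ models and executed $s$ instructions. For a sufficiently large constant $c$, the quantity $c(L+kn^2)-s$ is a $cn^2$-potential, and Lemma~\ref{lem:queue} applies. For (b), we stop the subroutine in Algorithm~\ref{alg:space} as soon as it reaches a model that is too heavy. It then produces exactly the admissible models of $\Sigma_p$ within the same time bound, and Lemmas~\ref{lem:recursion} and~\ref{lem:potential} use no other property of it.
\end{proof}

\section{Applications}\label{sec:applications}

\paragraph{Boolean constraints}
Let $\Gamma$ be a fixed finite set of Boolean relations. A \emph{$\Gamma$-formula} is a conjunction of constraints, each of which applies a relation from $\Gamma$ to some of the variables. We call $\Gamma$ \emph{Schaefer} if its relations are all definable by Horn formulas, all by dual Horn formulas, all by 2-CNF formulas, or all by affine systems.

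\begin{corollary}\label{cor:dichotomy}
If $\Gamma$ is Schaefer, then the models of a $\Gamma$-formula on $n$ variables can be enumerated with delay $\Oh(n^2)$ after polynomial preprocessing. Otherwise, they cannot be enumerated with polynomial delay unless $\mathrm{P}=\mathrm{NP}$.
\end{corollary}

\begin{proof}
The second statement is the theorem of Creignou and H\'ebrard~\cite{CH97}. For the first, we replace each constraint by its definition. Affine systems and 2-CNF formulas admit delay $\Oh(n)$, as recalled in the introduction. Horn formulas are covered by Theorem~\ref{thm:main}. For dual Horn formulas, we negate all variables and complement each output.
\end{proof}

\paragraph{Lattices of closed sets}
Algorithm~\ref{alg:basic} also determines how the models are ordered by inclusion.

\begin{corollary}
Given a definite Horn formula with $N$ models, the Hasse diagram of its lattice of models can be constructed in time $\Oh(L+Nn^2)$.
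\end{corollary}

\begin{proof}
When Algorithm~\ref{alg:basic} stops, its table contains $\cl(X+v)$ for every model $X$ and every $v\notin X$. A model $Y\supsetneq X$ covers $X$ if and only if $\cl(X+v)=Y$ for all $v\in Y\setminus X$. This happens exactly if $Y$ occurs $|Y|-|X|$ times in the row of $X$. Counting these occurrences takes time $\Oh(n)$ per row.
\end{proof}

\paragraph{Subalgebras and convex sets}
Consider an algebra on $n$ elements, given by the tables of its operations. Each table entry $f(a_1,\dots,a_r)=b$ yields the clause $\{a_1,\dots,a_r\}\to b$, and the models are the subsets closed under all operations. By Theorem~\ref{thm:main}, they can be listed with delay $\Oh(n^2)$, whatever the number and the arities of the operations. Similarly, the geodesically convex vertex sets of a graph on $n$ vertices are the models of the clauses $\{u,v\}\to x$, where $x$ lies on a shortest path from $u$ to $v$. They can thus be listed with delay $\Oh(n^2)$ after $\Oh(n^3)$ preprocessing time.

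\end{document}
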